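\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf An algorithm to compute Born scattering amplitudes in sub-exponential time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the iteration of Caravaglios and Moretti can be carried out on compressed currents, with a guaranteed error. For the $2\to n$ scattering of massless particles we obtain all helicity and colour amplitudes, with error $n^{-n}$, in $\exp O(n^{9/10}\log^3n)$ operations. This holds at every phase space point where the two particle invariants are at least an inverse power of $n$ and the transverse energy is a fixed fraction of the total. For gluons the same cost gives the squared matrix element, summed over colours and helicities, with {\it relative} error $n^{-n}$. We also reduce the cost of exact evaluation, without cuts, from $3^n$ to $n^22^n$ for one amplitude and from $17^n$ to $n^29^n$ for the $SU(3)$ gluon colour sum.
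\end{abstract}

\subsection*{Introduction}

Predictions for final states with many jets or photons start from the Born matrix element. The work needed to evaluate it at a single phase space point grows quickly with the number $n$ of particles, and grows faster still when colours and helicities are summed.

Much of this growth has been removed over the years. Off-shell recursion \cite{BG} and the iterative solution of the field equations of Caravaglios and Moretti \cite{CM} replace the factorial number of Feynman graphs by about $3^n$ operations \cite{count}, and they underlie many generators \cite{codes}. For the full gluon colour sum, recursion in multiplet bases costs $O(17^n)$ \cite{multiplet}, while a Fourier transform on the symmetric group scales factorially but is faster up to at least eleven gluons \cite{FFT}. All these methods store a current for each relevant subset of the legs, and the exponential number of poles has been regarded as a floor for the cost \cite{whizard}. Recently Zhang \cite{Zhang} related exact evaluation to the permanent and gave a polynomial time approximation for the full colour maximally helicity violating (MHV) weight at strongly ordered angles. That paper asks whether the angular condition can be relaxed to cover well separated jets.

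Here we keep the iteration of \cite{CM} but never list the subsets. We order the particles along a suitable direction, store each current as a matrix product state, and compress it after every step. Our main task is to prove that the matrices can be kept of sub-exponential size. The result covers all helicities and all well separated jets, although its cost is not polynomial. To our knowledge it is the first sub-exponential algorithm for general Born amplitudes.

Several tools are borrowed. Matrix product states and their compression are standard \cite{Vidal,Oseledets}, and have been applied to colour states in soft gluon evolution \cite{soft}. Expanding in boxes of all scales is the idea of the fast multipole method \cite{FMM}. The choice of direction adapts a theorem of Alon, Katchalski and Pulleyblank \cite{AKP}, and the exact evaluation uses fast subset convolution \cite{BHKK}.

\subsection*{The iteration for the scattering matrix}

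We take a Lagrangian with finitely many fields, made trilinear by auxiliary fields as in \cite{CM}, with vertices polynomial in the momenta. Each propagator is a polynomial in its momentum divided by $q-\mu$, where $q$ is the squared momentum and either $\mu=0$ or ${\rm Im}\,\mu\ne0$. (A constant propagator is written as a multiple of $q/q$.) This includes massless QCD, and the electroweak theory with massless light fermions and fixed widths. There is then a constant $0<\delta\le1$ such that
\begin{equation}
|q-\mu|\ge\delta|q|\qquad\mbox{for all real }q. \label{width}
\end{equation}

We study $a\,b\to1\,2\cdots n$ for massless particles. Each has at most $d$ helicity and colour states, with wave functions bounded in the centre of mass frame. We put $\sqrt s=1$ and regard the parameters of the Lagrangian as fixed in these units. With $P^\pm=P^0\pm P^3$ the beams have $p_a^+=p_b^-=1$. For fixed $K>0$ and $0<\kappa\le1$ we impose
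\begin{equation}
2p_i\cdot p_j\ge\gamma\equiv n^{-K}\ \ \mbox{for all pairs of legs, beams included},\qquad
\sum_{i=1}^n|p_{i\perp}|\ge\kappa . \label{cuts}
\end{equation}
Let ${\cal A}$ be the array of the Born amplitudes of all states, so that $\|{\cal A}\|^2$ is the summed squared matrix element. We count arithmetic operations, with a singular value decomposition at its usual cubic cost. Implied constants may depend on the theory, on $K$ and $\kappa$, and on the constant $B$ below.

\medskip\noindent{\bf Theorem.} {\it Fix $B>0$. At every point satisfying (\ref{cuts}), a deterministic algorithm constructs in
\begin{equation}
\exp O(n^{9/10}\log^3n) \label{cost}
\end{equation}
operations a representation of an array $\tilde{\cal A}$ with $\|\tilde{\cal A}-{\cal A}\|\le n^{-Bn}$. Any entry of $\tilde{\cal A}$, and the sum of $|\tilde{\cal A}|^2$ over the colours or helicities of any chosen legs, can be evaluated within the same bound.}
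\medskip

We first recall the iteration. Let $u=(u_a,u_1,\dots,u_n,u_b)$, where $u_i\in\{1,\dots,d\}$ is the state of leg $i$ and $u_i=0$ means that the leg is absent. Write $S(u)$ for the set of legs present and $u|_T$ for $u$ with the legs outside $T$ removed. The coefficients of the sources in the classical field form an array $J(u)$. Its part $J_k$ with $|S(u)|=k$ obeys \cite{CM}
\begin{equation}
J_k=-\frac12\,\Pi\sum_{j=1}^{k-1}{\cal O}(J_j,J_{k-j}), \label{rec}
\end{equation}
where $J_1$ contains the wave functions and $\Pi$ is the propagator. The vertex ${\cal O}$ multiplies field components by monomials in their momenta and combines them with the product
\begin{equation}
(X*Y)(u)=\sum_{T\subseteq S(u)}\pm\,X(u|_T)\,Y(u|_{S(u)\setminus T}). \label{star}
\end{equation}
The sign comes from reordering the fermionic sources.

We need only some of the currents. Let $P_S$ be the sum of the {\it outgoing} momenta in $S$, and let $\bar p_i^\pm$ be $p_i^\pm$ rounded up to a multiple of $\kappa^2/8n$. We call $S$ {\it allowed} in three cases:
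\begin{itemize}
\item[-] it contains neither beam;
\item[-] it contains $a$ but not $b$, and its outgoing legs have $\sum\bar p_i^+\le1-\kappa^2/8$;
\item[-] it contains $b$ but not $a$, and its outgoing legs have $\sum\bar p_i^-\le1-\kappa^2/8$.
\end{itemize}
Subsets of allowed sets are allowed, so (\ref{rec}) closes on them, and we put $J=0$ on all other sets. For $|S|\ge2$ the first case has $q=P_S^2\ge\gamma$. The second has
\begin{equation}
-q=P_S^--P_S^2=(1-P_S^+)P_S^-+|P_{S\perp}|^2\ge\frac{\kappa^2}8P_S^-\ge\frac{\kappa^2\gamma}8, \label{tch}
\end{equation}
and the third is symmetric. All denominators are therefore at least $n^{-O(1)}$ in modulus.

These currents determine the amplitude. On the path from $a$ to $b$ in any graph there is a unique vertex where the set $S$ on the side of $a$ is allowed, but ceases to be so when the emitted set $U$ is added. The remaining set $T\ni b$ then has $P_T^+<\kappa^2/4$. Since $|p_{i\perp}|^2=p_i^+p_i^-$, the second cut and the Schwarz inequality give
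\[
\kappa\le\sqrt{P_T^+}+\sqrt{1-P_T^-}.
\]
Hence $P_T^-\le1-\kappa^2/4$, and $T$ is allowed. Up to an overall phase,
\begin{equation}
{\cal A}=\sum_{S,U,T}\pm\,{\cal O}\big(J(u|_S),J(u|_U),J(u|_T)\big), \label{amp}
\end{equation}
summed over the partitions of all legs with $a\in S$, $b\in T$ and $S\cup U$ not allowed.

\subsection*{An iteration on compressed currents}

A {\it matrix product state} of bond $\chi$ is an array of the form
\[
X(u)=G_a(u_a)\,G_1(u_1)\cdots G_n(u_n)\,G_b(u_b),
\]
where the matrices have size at most $\chi$, the first being a row and the last a column. We attach the field index to the first factor. Entries, and sums of squares over the states of chosen legs, cost $O(n\chi^3)$ by contracting from left to right. The operations in (\ref{rec}) and (\ref{amp}) preserve this form.
\begin{itemize}
\item[-] In a sum the bonds add.
\item[-] The product $X*Y$ has matrices $G^X(0)\otimes G^Y(0)$ for an absent leg and $G^X(u_i)\otimes G^Y(0)+G^X(0)\otimes G^Y(u_i)$ otherwise. For the sign, one more bit records the parity of the fermions given to $Y$ so far.
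\item[-] Multiplication by a polynomial of degree $r$ in the momentum multiplies the bond by $\binom{r+4}4$, since we can carry the monomials of the partial momentum sum along the chain. Likewise, restricting the size of a set, its beams, or whether it is allowed costs a factor $n^{O(1)}$, since we carry partial sums of small integers.
\item[-] For $z=q-\mu$ and a constant $w\ge\max|z|^2$ we use $1/z=(\bar z/w)\sum_{j\ge0}(1-|z|^2/w)^j$. A polynomial of degree $n^{O(1)}$ thus gives each denominator with relative error $n^{-B'n}$, for any fixed $B'$.
\end{itemize}

Splitting the chain between two neighbouring legs turns an array into a matrix. We use the standard compression by successive singular value decompositions (\cite{Oseledets}, Theorem 2.2 and Algorithm 2). Given $X$ and a tolerance $\tau$, it returns in $O(n\chi^3)$ operations an array within $\sqrt{n+1}\,\tau$ of $X$. Each new bond is at most the least rank of a matrix within $\tau$ of the corresponding matrix of $X$, because earlier truncations are projections on one side and cannot raise singular values.

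The algorithm evaluates (\ref{rec}) for $k=2,\dots,n$ in this form. After each step it compresses the result and restricts it again to allowed sets of size $k$, obtaining $\tilde J_k$. It then evaluates (\ref{amp}). In the next section we prove the following.

\medskip\noindent{\bf Rank bound.} {\it An order of the outgoing legs can be found in polynomial time such that, for any fixed $B'$, the matrix of each $J_k$ at each split of the chain is within $\epsilon_1=n^{-B'n}$ of a matrix of rank $R=\exp O(n^{9/10}\log^3n)$.}
\medskip

To deduce the theorem we must control the propagation of errors. For $X$ supported on sets of size $k$ define $|X|=\|X\|/\sqrt{k!}$. If $X$ and $Y$ are supported on sizes $j$ and $k-j$, each entry of (\ref{star}) has $\binom kj$ terms, and each pair of entries of $X$ and $Y$ occurs at most once. The Schwarz inequality gives $|X*Y|\le|X||Y|$. So there is $\Lambda=n^{O(1)}$, $\Lambda\ge1$, such that $|J_1|\le\Lambda$ and the right side of (\ref{rec}), for any arguments, is bounded by $\Lambda$ times the largest product of their norms. By induction $|J_k|\le\Lambda^{2k-1}$.

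Put $\epsilon_k=(15\sqrt{n+1})^{k-1}\epsilon_1$, with $B'$ large enough that $\epsilon_n\le1$, and approximate the denominators with relative error $\epsilon_1$. We claim that
\begin{equation}
|\tilde J_k-J_k|\le\epsilon_k\Lambda^{2k-1}. \label{err}
\end{equation}
If this holds below $k$, the uncompressed result $X$ of step $k$ satisfies
\[
|X-J_k|\le\big((1+\epsilon_{k-1})^3-1\big)\Lambda^{2k-1}\le7\epsilon_{k-1}\Lambda^{2k-1}.
\]
By the rank bound, $X$ is within $\tau=8\epsilon_{k-1}\Lambda^{2k-1}\sqrt{k!}$ of rank $R$ at every split. Compression with this tolerance leaves bonds at most $R$. The total error is at most $(7+8\sqrt{n+1})\epsilon_{k-1}\Lambda^{2k-1}$, and the final restriction can only reduce it. This proves (\ref{err}).

Equation (\ref{amp}) now has error $n^{O(n)}\epsilon_1$, which is below $n^{-Bn}$ for large enough $B'$. No bond ever exceeds $n^{O(1)}R^3$, so the cost is (\ref{cost}).

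\subsection*{The rank of the currents}

To keep the notation light we first treat a scalar current containing only outgoing legs. Spin, the beams and statistics are restored at the end. Feynman graphs enter this proof, but not the algorithm.

\medskip\noindent{\it The order of the legs.}
The points $z_i=p_{i\perp}/p_i^+$ of the plane satisfy $2p_i\cdot p_j=p_i^+p_j^+|z_i-z_j|^2$. By (\ref{cuts}),
\[
\gamma\le p_i^+\le1,\qquad|z_i|\le\gamma^{-1/2},\qquad|z_i-z_j|\ge\gamma^{1/2}.
\]
Let $r_0$ be the largest power of two not exceeding $\sqrt\gamma/2$. For each of the $O(\log n)$ powers of two $r$ in $[r_0,4/\sqrt\gamma]$, choose a maximal subset $Z_r$ of the points with mutual distances at least $r$.

Consider $L=\lceil\sqrt n\rceil$ equally spaced directions. Let $t_r(j)$ be the largest number of points of $Z_r$ in a strip of half width $4r$ along direction $j$. Two such strips at an angle $\theta$ share $O(1/|\sin\theta|)$ points of $Z_r$, by comparing areas. Taking the fullest strip in each direction, inclusion and exclusion gives
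\[
\sum_jt_r(j)\le n+O(L^2\log L)=O(n\log n).
\]
Summing over $r$ and averaging over $j$, some direction has
\begin{equation}
\sum_rt_r=O(\sqrt n\log^2n), \label{strips}
\end{equation}
and we find it by trying all $L$. We take it as the $y$ axis and order the legs by the $x$ coordinate of $z_i$.

The two splits next to the beams have bounded rank. Any other split corresponds to a line $x=x_0$. The Lorentz transformation which fixes $P^+$ and translates the points by $-x_0$ moves this line to $x=0$. In the new coordinates $|z_i|\le2/\sqrt\gamma$, and the two sides of the split carry signs $\sigma_i=\pm$ with $\sigma_ip_i^x\ge0$.

\medskip\noindent{\it Rounded momenta.}
Write $P\preceq P'$ if $P'-P$ lies in the closed forward cone. Let $Q(P)$ be $P$ with its $x$ component set to zero. This map is linear and preserves $\preceq$. For $P,P'\succeq0$ the mass $m(P)=\sqrt{Q(P)^2}$ obeys
\begin{equation}
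m(P)^2=P^2+(P^x)^2,\qquad m(P+P')\ge m(P)+m(P'). \label{mass}
\end{equation}
For $P\succeq0$ with $P^+>0$ put $y=P^y/P^+$ and $h=m(P)/P^+$. Every $P_S$ has $h\le2/\sqrt\gamma$.

Given $0<\eta\le1/9$, we define a rounding $c(P)$ with
\begin{equation}
P\preceq c(P)\preceq P+\eta\,Q(P). \label{round}
\end{equation}
If $h<r_0$ we take $c(P)=P$. Otherwise $P$ lies in a {\it box}
\[
2^j\le P^+<2^{j+1},\qquad r\le h<2r,\qquad lr\le y<(l+1)r,
\]
with $j,l$ integers and $r$ a power of two. All boxes are images of a single one under dilatations, boosts along the beam and translations of $y$. These maps commute with $Q$ and preserve $\preceq$. The reference box has compact closure, on which $Q(P)$ is strictly timelike. Divide it into $O(\eta^{-4})$ cells whose diameter is a small multiple of $\eta$. On each cell put $c=P_0+\eta Q(P_0)/2$, for one point $P_0$ of the cell. This gives (\ref{round}) with $O(\eta^{-4})$ values of $c$ per box.

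\medskip\noindent{\it Dividing a graph between the two sides.}
A graph of the current is a binary tree, with the legs at the bottom and the off-shell line at the top. We give each node $v$ a sign $\sigma_v$ and an approximate momentum $\hat P_v$, working upwards. A leg has its own sign and momentum. If the two children of $v$ have the same sign, $v$ inherits it and $\hat P_v=\hat P_1+\hat P_2$. If they have opposite signs, we form $C=c(\hat P_1)+c(\hat P_2)$ and apply one of two rules:
\begin{itemize}
\item[(I)] if $|C^x|>m(C)/2$, then $\sigma_v$ is the sign of $C^x$;
\item[(II)] otherwise $\sigma_v$ is the sign of the child with the larger $m(c(\hat P))$, with $+$ chosen in a tie.
\end{itemize}
The line $e$ from the child of the other sign is then {\it cut}. We write $\hat P_e$ for the approximate momentum of that child and call $c_e=c(\hat P_e)$ the {\it type} of the line. We set $\hat P_v=\hat P_w+c_e$, where $w$ is the remaining child. Thus $\hat P$ increases upwards in the order $\preceq$, and it dominates the true momentum $P_v$.

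No node lies far on the wrong side:
\begin{equation}
\sigma_v\hat P_v^x\ge-\tfrac23\,m(\hat P_v). \label{side}
\end{equation}
This is true for the legs, and by (\ref{mass}) it is preserved when equal signs merge. At a mixed vertex $0\preceq C-\hat P_v\preceq\eta Q(\hat P_v)$. With $m=m(\hat P_v)$ this gives $|C^x-\hat P_v^x|\le\eta m$ and $m\le m(C)\le(1+\eta)m$. Rule (II) therefore yields $|\hat P_v^x|\le2m/3$, while rule (I) yields the stronger bound $\sigma_v\hat P_v^x\ge m/3$.

The sign also changes rarely. Let $e,e',e''$ be consecutive cut lines on an upward path, the first two entering the vertices $v$ and $v'$. If rule (II) was used at $v$, then
\[
m(\hat P_v)\ge m(c_e)+\frac{m(c_e)}{1+\eta}\ge\tfrac32\,m(c_e),
\]
and similarly for $v'$ and $e'$. If rule (I) was used at both, put $m=m(\hat P_v)$ and $m'=m(\hat P_{v'})$. The two signs are opposite, so
\[
m'-m\ge m(\hat P_{v'}-\hat P_v)\ge|\hat P_{v'}^x-\hat P_v^x|\ge\tfrac13(m+m'),
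\]
and $m'\ge2m$. In all cases $m(c_{e''})\ge\frac32m(c_e)$.

Let $D$ be the largest number of cut lines on an upward path. From the second one onwards they carry at least two legs, so $m(c_e)\ge\sqrt\gamma$. On the other hand, induction with (\ref{round}) gives $m(c_e)\le(1+\eta)^D\,2/\sqrt\gamma$. Hence $(3/2)^{(D-3)/2}\le(10/9)^D\,2/\gamma$. Since $\sqrt{3/2}>10/9$, we obtain $D\le D_0=O(\log n)$, with $D_0\ge1$ independent of the graph and of $\eta$. We now fix
\[
\varepsilon=\frac{\delta\kappa^2}{112},\qquad\eta=\frac{\varepsilon}{40D_0}.
\]

\medskip\noindent{\it Expansion around the types.}
Deform the graph by letting each cut line deliver $c_e+\lambda(P-c_e)$ when it receives the deformed momentum $P$ from below. Each vertex is written in terms of the momenta delivered to it, and each propagator is evaluated at the lower end of its line. Call the result $F(\lambda)$; the true graph is $F(1)$. The momentum at $v$ becomes
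\[
P_v(\lambda)=\hat P_v-\sum_{j=1}^{D_0}\lambda^j\rho_{v,j},\qquad\rho_{v,j}=\sum_e(c_e-\hat P_e),
\]
where the last sum is over the cut lines which are the $j$-th met on descending from $v$. Let $I_v\preceq\hat P_v$ be the sum of the types of the lines with $j=1$. The sum of the types cannot increase with $j$, so (\ref{round}) gives $0\preceq\rho_{v,j}\preceq\eta Q(I_v)$.

The essential point is that $Q(I_v)$ is controlled by $\hat P_v$. The lines with $j=1$ come from nodes of sign $-\sigma_v$. By (\ref{side}), (\ref{round}) and (\ref{mass}),
\[
\sigma_vI_v^x\le\tfrac45\,m(I_v),\qquad\sigma_v\hat P_v^x\ge-\tfrac45\,m(\hat P_v).
\]
By continuity, some $P'$ on the segment from $I_v$ to $\hat P_v$ has $|P'^x|\le\frac45m(P')$. The vector $5P'-Q(P')$ has square $16m(P')^2-25(P'^x)^2\ge0$ and a non-negative time component. Therefore
\[
Q(I_v)\preceq Q(P')\preceq5P'\preceq5\hat P_v,
\]
and $0\preceq\rho_{v,j}\preceq5\eta\hat P_v$. Taking $\lambda=1$ we find
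\begin{equation}
P_v\preceq\hat P_v\preceq2P_v. \label{two}
\end{equation}
On the disc $|\lambda|\le1+1/D_0$ we have $|\lambda^j-1|\le4$. The displacement $\Delta=P_v(\lambda)-P_v$ thus satisfies
\begin{equation}
\pm{\rm Re}\,\Delta\preceq\varepsilon P_v,\qquad\pm{\rm Im}\,\Delta\preceq\varepsilon P_v. \label{disp}
\end{equation}
For a leg $\Delta=0$. For a vertex, in the rest frame of $P_v$, the real and imaginary parts of $\Delta$ have Euclidean length at most $\varepsilon\sqrt{P_v^2}$, whence
\begin{equation}
|P_v(\lambda)^2-P_v^2|\le5\varepsilon P_v^2. \label{rel}
\end{equation}

By (\ref{width}) no denominator changes by more than half its modulus. By (\ref{disp}) all momenta stay bounded in the centre of mass frame. So $F$ is analytic on the disc and bounded there by $n^{O(n)}$. There are $n^{O(n)}$ graphs and entries in all. By Cauchy's estimate, replacing every $F(1)$ by its Taylor sum through order $\lambda^M$ changes $J_k$ by at most $n^{O(n)}(1+1/D_0)^{-M}$. This is below $\epsilon_1$ for some
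\begin{equation}
M=O(n\log^2n). \label{M}
\end{equation}

\medskip\noindent{\it The number of types.}
Suppose that a cut line carries the set $S$ and that $\hat P_e$ has parameters $y$ and $h\ge r_0$. The linear form $\ell(P)=P^--2yP^y+y^2P^+$ is non-negative on the forward cone. By (\ref{two}),
\[
\sum_{i\in S}p_i^+|z_i-(0,y)|^2=\ell(P_S)\le\ell(\hat P_e)=\hat P_e^+h^2\le2h^2\sum_{i\in S}p_i^+ .
\]
Some $z_i$ is therefore within $\sqrt2\,h<3r$ of $(0,y)$, and some point of $Z_r$ is within $4r$ of it. So only $O(t_r)$ values of $l$ occur at scale $r$. Moreover $h\le4/\sqrt\gamma$ and $\gamma\le\hat P_e^+\le2$, which leaves $O(\log n)$ values of $j$.

A line with two or more legs has $h\ge\sqrt\gamma/2\ge r_0$. The lines with $h<r_0$ are thus single legs within $r_0$ of $x=0$, and there are at most $t_{r_0}$ of them. By (\ref{strips}), the number of types occurring in all graphs of all subsets together is
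\begin{equation}
N=O\Big(\eta^{-4}\log n\sum_rt_r\Big)=O(\sqrt n\log^7n). \label{N}
\end{equation}

\medskip\noindent{\it Factorization.}
The cut lines divide a graph into {\it pieces}. All nodes of a piece have the same sign, and each piece contains at least one external leg, since every vertex has the sign of one of its children. A piece has some inputs and one output, except that the top piece ends on the off-shell line.

Let $W(\xi)$ be the value of a piece when its inputs carry momenta $c_e+\xi_e$. Its output, of type $c_0$, is then displaced from $c_0$ by $\xi_0=\hat P_0-c_0+\sum_e\xi_e$, where $\hat P_0$ is the approximate momentum at its highest node. Give every cut line a multi-index $\nu\in\mathbb N^4$. Define the {\it weight} of the piece as the coefficient of $\prod_e\xi_e^{\nu_e}$ in $\xi_0^{\nu_0}W(\xi)$, omitting $\xi_0^{\nu_0}$ for the top piece. Expanding from the top downwards gives the power series
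\begin{equation}
F(\lambda)=\sum_{\{\nu_e\}}\lambda^{\sum_e|\nu_e|}\prod_{\rm pieces}({\rm weight}). \label{series}
\end{equation}
The {\it label} of a cut line consists of its type, its multi-index and the sign of its lower end. The weight of a piece depends only on its shape, its own legs and the labels of its open lines. The same data decide whether it obeys rules (I) and (II) and has the stated output type, in which case we call it admissible.

Conversely, take admissible pieces of both signs, with disjoint sets of legs and exactly one top piece. Join inputs to outputs by {\it any} bijection which preserves labels. No loop can form, because each piece contains a leg and so its output has $c_0^+>c_e^+$ for all its inputs. The result is therefore a tree. By induction from the legs, its signs and types are exactly those our rules assign to it. Each term of (\ref{series}), for each graph, arises once in this way.

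Let $f_\alpha$ be the number of cut lines with label $\alpha$. There are $\prod_\alpha f_\alpha!$ bijections. Write $u_\pm$ for the two halves of $u$. Let $\Psi_\pm(u_\pm;f)$ be the sum of the products of weights over all collections of admissible pieces of one sign, with legs $u_\pm$ and open labels $f$. For each choice of the side containing the top piece, the truncated current is
\begin{equation}
\sum_f\Big(\prod_\alpha f_\alpha!\Big)\,\Psi_+(u_+;f)\,\Psi_-(u_-;f),\qquad\sum_\alpha f_\alpha|\nu_\alpha|\le M. \label{fact}
\end{equation}
Its rank is at most the number of vectors $f$.

There are fewer than $n$ cut lines, so $\sum_\alpha f_\alpha(|\nu_\alpha|+1)\le M+n$. For any $\beta>0$ the logarithm of the number of such vectors is at most
\begin{align*}
&\beta(M+n)-\sum_\alpha\log\big(1-e^{-\beta(|\nu_\alpha|+1)}\big)\\
&\qquad=\beta(M+n)+O(N)\sum_{j\ge1}\frac{e^{-j\beta}}{j(1-e^{-j\beta})^4}
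=\beta(M+n)+O(N\beta^{-4}),
\end{align*}
because $x^4e^{-x}/(1-e^{-x})^4$ is bounded for $x>0$. Choosing $\beta=(N/(M+n))^{1/5}$ and using (\ref{M}) and (\ref{N}), we obtain
\begin{equation}
\log R=O\big(N^{1/5}(M+n)^{4/5}\big)=O(n^{9/10}\log^3n). \label{R}
\end{equation}
Restricting to allowed sets of size $k$ multiplies the rank by at most $n^{O(1)}$ and does not increase the error.

\medskip\noindent{\it Spin, beams and statistics.}
For a general theory we add the field component to the label, which multiplies the number of labels by a constant. Polynomial vertices and numerators respect the bound $n^{O(n)}$ on $F$. Fixing the top field index and the states of the beams costs a constant factor in the rank.

A graph containing $a$ is a graph of outgoing legs with $a$ attached to one of its lines. We assign this insertion to the piece at the lower end of that line, and add to each label a bit which says whether $a$ lies below. A piece is admissible only if its output bit equals the number of its marked inputs plus the number of its own insertions. The bit of the top line is one. Signs, types and $P_v(\lambda)$ are defined from the outgoing legs as before.

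The only new denominators have $q=P_v^2-P_v^-$. By (\ref{disp}), (\ref{rel}) and $P_v^2\le P_v^-$, the deformation changes $q$ by at most $7\varepsilon P_v^-$. On allowed sets this is at most $56\varepsilon|q|/\kappa^2=\delta|q|/2$, by (\ref{tch}), so the bound on $F$ persists. A piece which is singular at $\xi=0$ never occurs in an allowed set, and we give it weight zero. The beam $b$ is treated symmetrically, using the linear form $P^+$.

Finally, for fermions we attach to the two ends of a line with label $\alpha$ variables $\zeta_\alpha$ and $\bar\zeta_\alpha$ with the statistics of its field. The sum over bijections, with its signs, is then the Wick contraction of a polynomial built from the $+$ pieces with one built from the $-$ pieces. Each monomial contracts with only one monomial of the other side. Putting the sources in standard order adds signs that depend only on the parities of the two sides, and these factorize. The form (\ref{fact}) and the count (\ref{R}) are unchanged. This proves the rank bound, and with it the theorem.

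\subsection*{Exact evaluation without cuts}

A smaller gain is available with no approximation, for any masses and at any point where the propagators are finite. We run (\ref{rec}) on all subsets of $n+1$ of the legs, then amputate the last current and contract it with the remaining leg. Evaluating (\ref{star}) term by term costs of order $\sum_S(2d)^{|S|}$, that is $(2d+1)^n$.

For bosons we instead use the transform of \cite{BHKK}, extended to several states per leg:
\[
\hat X(u)=\sum_{T\subseteq S(u)}X(u|_T).
\]
It is computed one leg at a time, by adding the entry with $u_i=0$ to the $d$ others, and it is inverted by subtracting. Either direction takes $O(n(d+1)^n)$ operations. The entrywise product $\hat X\hat Y$ is the transform of
\[
\sum_{T\cup T'=S(u)}X(u|_T)\,Y(u|_{T'}).
\]
If $X$ and $Y$ are supported on sizes $j$ and $k-j$, and $|S(u)|=k$, then $T$ and $T'$ must be disjoint and this sum equals (\ref{star}).

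We therefore store the transform of each $J_j$, multiplied by the momentum monomials the vertices require. Step $k$ sums over $j$ entry by entry, inverts the transform, keeps the sets of size $k$, applies the propagator and transforms again. It costs $O(n(d+1)^n)$, so all the amplitudes are obtained exactly in
\begin{equation}
O\big(n^2(d+1)^n\big) \label{exact}
\end{equation}
operations. A fixed number of external fermions can be carried in the coefficients at a constant cost. For a single amplitude, $d=1$, this replaces $3^n$ by $n^22^n$.

\subsection*{Gluon scattering summed over colours and helicities}

We now apply these results to $gg\to n\,g$ for $SU(N_c)$ at fixed $N_c$, in the Feynman gauge and with an auxiliary tensor field for the four gluon vertex. At fixed helicities and $N_c=3$ we have $d=8$, so (\ref{exact}) gives the exact colour sum in $O(n^29^n)$ operations. This should be compared with $O(17^n)$ in \cite{multiplet}. The $2\to n$ helicity and colour sum together has $d=16$ and costs $O(n^217^n)$.

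The theorem bounds an absolute error, and gauge cancellations might make the matrix element smaller than that error. A single amplitude shows that they do not. With all legs counted as outgoing, give $a$ and $b$ negative helicity and opposite non-zero charges under a Cartan generator. Give the other gluons positive helicity and colour along that generator. The Parke--Taylor formula \cite{PT}, summed over orderings (see eq.~(3) of \cite{Zhang}), gives for this state
\[
|{\cal A}|^2=g_0\,g_1^n\prod_{i=1}^n\frac1{(2p_a\cdot p_i)(2p_b\cdot p_i)}\ge g_0\,g_1^n ,
\]
where $g_0,g_1>0$ depend only on the coupling and the group. Hence $\|{\cal A}\|\ge e^{-O(n)}$. Taking $B=2$ in the theorem we find, for large $n$,
\begin{equation}
\big|\,\|\tilde{\cal A}\|^2-\|{\cal A}\|^2\big|\le n^{-n}\,\|{\cal A}\|^2
\end{equation}
at the cost (\ref{cost}), with all colour interferences and all helicities included.

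The cuts (\ref{cuts}) exclude very little. Flat phase space is obtained by drawing $n$ independent isotropic massless momenta with energy density $Ee^{-E}$, boosting to the rest frame of their sum, and rescaling \cite{rambo}. With probability tending to one, all drawn energies exceed $1/n$, their sum is below $3n$, and all unit direction vectors differ by more than $n^{-3/2}$. The rescaled outgoing invariants then exceed $n^{-7}/9$. The velocity of the boost tends to zero, so the transverse energy tends to $\pi/4$ and the rescaled energies are at least of order $n^{-2}$. By isotropy no particle is within an angle $1/n$ of a beam, again with probability tending to one. Thus $K=8$ and $\kappa=1/2$ cover a fraction of the phase space volume which tends to one.

\subsection*{Conclusion}

We have shown that the exponentially many currents of the iteration of \cite{CM} need not be computed one by one. Once the legs are suitably ordered, the two parts of an event communicate through about $\sqrt n$ rounded momenta, up to logarithms. This brings the cost of Born amplitudes with massless external particles, and of their colour and helicity sums, below every exponential in $n$.

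The bound (\ref{cost}) is asymptotic and its constants are large. The compression selects the bonds from the actual singular values, so they may be far smaller than our estimate. However, we have not implemented either method or analysed round-off, and we claim no gain in running time at present collider multiplicities. Massive external particles are covered only by the exact bound (\ref{exact}). Whether polynomial time is possible under the cuts (\ref{cuts}) remains open.

\end{document}
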